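\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
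\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\title[Non-flat NHYM connections in every K\"ahler class]{Non-flat
non-Hermitian Yang--Mills connections\\in every K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the flatness question of Kaledin and Verbitsky has a
negative answer in every K\"ahler class of every compact K\"ahler
manifold of dimension at least two. Given any flat unitary bundle of
rank at least two, we change the K\"ahler form inside an arbitrarily
small ball and obtain an irreducible non-flat non-Hermitian
Yang--Mills connection whose induced and conjugate-dual holomorphic
bundles are both isomorphic to the given one. Such connections exist
for an open set of K\"ahler forms. This determines exactly the
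manifolds, classes and ranks for which some metric admits a non-flat
example with vanishing Chern classes and stability on both sides.
We also give examples for every K\"ahler metric on Ren's elliptic
surfaces, arbitrarily close to a stable unitary flat connection, and
for every Ricci-flat K\"ahler metric on a K3 surface.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Non-Hermitian Yang--Mills (NHYM) connections arise when the
Hermitian--Einstein equations are imposed on a complex connection that
need not preserve any metric. Kaledin--Verbitsky \cite{KV} proposed
them as an analogue, for arbitrary Chern classes, of nonunitary flat
connections. When the Chern classes vanish, the unitary solutions are
flat \cite{Lubke}, and the analogy suggests that the complex solutions
might be flat too. The known counterexamples are built from
holomorphic one-forms and special metrics. They leave open whether
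flatness could be forced by the manifold, for instance by simple
connectedness, or by rigidity of a stable bundle. We show that no
such condition suffices.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of
complex dimension $n$. A complex connection $D$ on a bundle $E$ with
vanishing real Chern classes is \emph{NHYM} if
\begin{equation}\label{eq:NHYM}
 F_D\in\Omega^{1,1}(X,\End E),\qquad \Lambda_\omega F_D=0.
\end{equation}
Its \emph{induced} holomorphic bundle is $(E,D^{0,1})$. Its
\emph{conjugate-dual} holomorphic bundle is defined in the same way
by the connection on $\overline E^{\,*}$. We call $D$
\emph{two-sided stable} if both bundles are slope stable, and
\emph{irreducible} if it has no nonzero proper parallel subbundle.

\medskip
\noindent\textbf{Question~8.8 of \cite{KV}.}
\emph{Must an NHYM connection on a bundle with zero Chern classes be
flat?}
\medskip

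The strongest previous answer is due to Ren \cite[Theorem~1.1]{Ren}.
It gives irreducible, non-flat, two-sided stable examples of rank two
on certain free quotients $Z$ of a product of two curves, for the
descended product metric. Our main result applies to every manifold,
every K\"ahler class and every flat unitary bundle, in dimension and
rank at least two.

\begin{theorem}\label{thm:main}
Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of
dimension $n\ge2$, and let $U\subset X$ be a nonempty open set. Let
$(E,\nabla)$ be a flat unitary bundle of rank $r\ge2$, and put
$\cE=(E,\nabla^{0,1})$. There is a K\"ahler form
\[
 \omega_0+i\partial\dbar\phi,\qquad \phi\in C_c^\infty(U,\RR),
\]
with the following property. For this form, and for every K\"ahler
form sufficiently $C^1$-close to it, $E$ carries an irreducible
non-flat NHYM connection whose induced and conjugate-dual holomorphic
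bundles are both isomorphic to $\cE$.
\end{theorem}

The theorem applies, for example, to the trivial rank-two bundle on
$\PP^n$, and to stable bundles with finite holonomy. It yields a
complete classification when the metric may vary in its class.

\begin{corollary}\label{cor:classification}
Fix $X$, a K\"ahler class on $X$, and an integer $r\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some K\"ahler form in the class admits a non-flat NHYM
connection of rank $r$ with vanishing real Chern classes if and only
if $n\ge2$ and $r\ge2$. The connection can then be chosen irreducible
and on the trivial bundle.
\item Some K\"ahler form in the class admits a two-sided stable
non-flat NHYM connection of rank $r$ with vanishing real Chern classes
if and only if $n\ge2$, $r\ge2$, and $\pi_1(X)$ has an irreducible
representation in $U(r)$.
\end{enumerate}
\end{corollary}

We do not know whether the change of metric in
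Theorem~\ref{thm:main} is ever necessary. In particular, we do not
settle Question~8.8 for the Fubini--Study metric on $\PP^2$. In two
cases we can prescribe the metric.

\begin{theorem}\label{thm:fixed}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $Z$ be any of the surfaces of \cite[Theorem~1.1]{Ren}. For
every K\"ahler form on $Z$, the smoothly trivial rank-two bundle
carries two-sided stable non-flat NHYM connections converging smoothly
to an irreducible flat unitary connection.
\item For every Ricci-flat K\"ahler metric on a K3 surface, there is
a non-flat NHYM connection of rank two whose induced and
conjugate-dual bundles are holomorphically trivial.
\end{enumerate}
\end{theorem}

Part~(i) removes the restriction to product metrics discussed in
\cite[Remark~2.2]{Ren}. It also shows that the local flatness asserted
after \cite[Question~8.8]{KV} fails when the induced holomorphic
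structure is allowed to move.

The proof of Theorem~\ref{thm:main} has three steps. We first build a
decaying rank-two solution on $\CC^n$, for a K\"ahler metric that is
Euclidean outside a compact set. It comes from a complex solution of
a vortex equation which passes from $0$ to nearly $2\pi i$ across a
thin wall. Its only decaying infinitesimal deformations are constant
conjugations. When several small copies are inserted into $X$, these
conjugations produce an obstruction governed by a quadratic form. We
show that varying the metric moves this form through an open subset
of the space allowed by the holonomy. This supplies a critical point
that is nondegenerate modulo symmetries, at which the gluing succeeds.

As explained in \cite[\S1]{Ren}, non-flat examples on tori already
follow from the work of Mosna--Jardim \cite{MJ} and
Dallagnol--Jardim \cite{DJ}. Pan--Shen--Zhang \cite{PSZ} prove that
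semisimple NHYM connections have harmonic metrics. Hence the
connections of Theorem~\ref{thm:main} have them, although, unlike
those of \cite{Ren}, they are not explicit. Several of our tools are
classical. The reduction to a vortex equation goes back to Witten
\cite{Witten} and Garc\'ia-Prada \cite{GP}, and we describe the model
metrics by Guillemin's convex potentials \cite{Guillemin}. The gluing
follows the scheme of Taubes and Donaldson \cite[Chapter~7]{DK}, and
the use of metric variations for transversality is in the spirit of
Freed--Uhlenbeck \cite{FU}. The K3 example is a Euclidean version of
Uhlenbeck's transform of anti-self-dual connections, described in
\cite{Donaldson}.

Section~\ref{sec:model} constructs the local model, and
Section~\ref{sec:interaction} studies the quadratic form.
Section~\ref{sec:gluing} proves Theorem~\ref{thm:main} and its
corollary. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}.

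\section{The local model}\label{sec:model}

Write $\nabla=\partial+\dbar$ for a flat unitary connection, and
$\End_0E$ for the trace-free endomorphisms. Put
$\Delta=i\Lambda\partial\dbar$. The Euclidean form is
$i\partial\dbar|z|^2$. For a section $g$ of $SL(E)$, set
$D_g=\nabla+g^{-1}\partial g$. Its induced and conjugate-dual
Dolbeault operators are $\dbar$ and $g^*\circ\dbar\circ(g^*)^{-1}$,
so both holomorphic bundles are isomorphic to $\cE$. Its curvature
$F_g$ satisfies
\begin{equation}\label{eq:curvature}
 F_g=\dbar(g^{-1}\partial g),\qquad
 gF_gg^{-1}=-\partial(\dbar g\,g^{-1}).
\end{equation}
Thus $D_g$ is NHYM exactly when $\fF(g):=-i\Lambda F_g$ vanishes.
The linearization along $ge^{tv}$ is
\[
 L_gv=-i\Lambda\dbar\bigl(\partial v+[g^{-1}\partial g,v]\bigr).
\]
If $\fF(g)=0$, the two parts of $D_g$ anticommute under $\Lambda$, so
\begin{equation}\label{eq:linearization}
 g(L_gv)g^{-1}=i\Lambda\partial(g\,\dbar v\,g^{-1}),
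\end{equation}
and $L_g$ is formally symmetric for $\int\tr(vv')\,\omega^n$. For
parallel $A$, its kernel then contains
\[
 \xi_A(g):=g^{-1}Ag-A.
\]

For a trace-free $n\times n$ matrix $a$, put
\[
 \partial_a=\sum a_{jk}\partial_{z_j}\partial_{\bar z_k},\qquad
 k_a=\frac{z^*az}{|z|^{2n+2}}=\frac{\partial_a|z|^{2-2n}}{n(n-1)}.
\]
Fix an orthonormal basis $\tau_1,\tau_2,\tau_3$ of the trace-free
Hermitian $2\times2$ matrices. We embed $\fsl_2$ in larger matrix
algebras as the upper left block.

\begin{proposition}\label{prop:model}
For each $n\ge2$ there are a K\"ahler form
$\omega_*=i\partial\dbar(|z|^2+\phi_*)$ on $\CC^n$, with $\phi_*$
compactly supported, and a smooth map $\Xi:\CC^n\to\fsl_2$ such that
$g_*=e^\Xi$ satisfies $\fF(g_*)=0$ and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $\zeta\in\CC^*$ we have
$\Xi=\zeta\sum_lk_{\tau_l}\tau_l+O(|z|^{-2n-1})$ at infinity. This
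expansion may be differentiated.
\item For every $r\ge2$, each solution $v:\CC^n\to\fsl_r$ of
$L_{g_*}v=0$ with $v=O(|z|^{-1})$ equals $\xi_A(g_*)$ for some
$A\in\fsl_r$.
\end{enumerate}
\end{proposition}

\subsection{The metric}
Put $m=n-1$ and split $z$ into the $m$ blocks
$z'=(z_1,z_2),z_3,\dots,z_n$. Let $e^{s_j}$ be the squared norm of
the $j$th block, and let $\partial_{\theta_j}$ generate its rotation.
Let $\psi$ be a smooth convex function on $\RR^m$ whose restriction
to $[0,\infty)^m$ has compact support. Define $\mu\in[0,\infty)^m$ by
\[
 e^{s_j}=\mu_je^{\partial_j\psi(\mu)}.
\]
The right side is a proper, face-preserving self-map of the orthant.
It is a diffeomorphism because $\Id+\diag(\mu)\Hess\psi$ is
invertible. Multiplying the $j$th block by $e^{-\partial_j\psi/2}$
therefore gives smooth global coordinates $w$ on $\CC^n$, whose
blocks have squared norms $\mu_j$.

The function $\Phi=\sum\mu_j+\sum\mu_j\partial_j\psi-\psi$ equals
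$|z|^2$ outside a compact set and satisfies
$\partial\Phi/\partial s_j=\mu_j$. Hence
$\omega_*=i\partial\dbar\Phi$ is the standard symplectic form in the
coordinates $w$. Where all $\mu_j>0$,
\begin{equation}\label{eq:metric}
 \begin{gathered}
 \omega_*=\mu_1\omega_{FS}+\sum H_{jk}\,i\partial s_j\wedge\dbar s_k,\\
 H^{-1}=G:=G_0+\Hess\psi,\qquad G_0=\diag(\mu_j^{-1}).
 \end{gathered}
\end{equation}
Here $\omega_{FS}=i\partial\dbar s_1$ is pulled back by
$z\mapsto[z']\in\PP^1$. In particular $\omega_*$ is K\"ahler. This
open set is $(0,\infty)^m\times Y$, where $Y=S^3\times(S^1)^{n-2}$ is
a torus bundle over $\PP^1$. The volume form is a constant multiple
of $\mu_1\dd\mu$ times the standard measure on $Y$, and
\begin{equation}\label{eq:density}
 e(v):=\tfrac12(|\partial v|^2+|\dbar v|^2)
 =H(\partial_\mu v)+\tfrac14G(\partial_\theta v)
  +\mu_1^{-1}|\dd_hv|^2.
\end{equation}
In this formula $H$ and $G$ are read as quadratic forms, and
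$|\dd_hv|^2$ is the horizontal energy on $Y$, which does not depend
on $\psi$.

We choose $\psi$ using a large parameter $\ell$ and a small parameter
$\delta$. Unless stated otherwise, $\ell$ is fixed and $o(1)$ refers
to $\delta\to0$. Put $\kappa=\delta^{-1/2}$ and
$\varrho=|\mu-(1,\dots,1)|$. The \emph{core} and the \emph{wall} are
\[
 K=\{\varrho\le\delta\},\qquad
 K'=\{\delta\le\varrho\le\delta+\delta^2\}.
\]
Take a smooth convex function $f$ on $[0,\infty)$ with
$f(0)=f'(0)=0$ such that
\begin{itemize}
\item $f''=\kappa$ on $[0,\delta]\cup[\delta+\delta^2,3/4]$;
\item $f''\ge\kappa$ on $[\delta,\delta+\delta^2]$, with integral
$m\ell/\delta$ over this interval;
\item $f''\le\kappa$ on $[3/4,1]$ and $f''=0$ on $[1,\infty)$.
\end{itemize}
Let $\psi_0$ be a fixed smooth function supported in
$\{\varrho<3/4\}$ and equal to $\sum\mu_j\log\mu_j$ on
$\{\varrho\le1/2\}$. Then $\psi_1=f(\varrho)-\psi_0$ is convex for
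small $\delta$. If $m=1$, put $\psi_2=\psi_1$. If $m\ge2$, put
\[
 \psi_2=\delta^{-1}\,\widetilde{\max}
 \Bigl(\delta\psi_1,\ 2m\ell\sum\mu_j-C_0\Bigr).
\]
Here $\widetilde\max$ is a fixed regularized maximum, and $C_0$,
independent of $\delta$, is so large that $\psi_2=\psi_1$ on
$\{\varrho\le1\}$. Beyond the wall, $\delta f'=m\ell+o(1)$. So in
both cases $\psi_2$ agrees on the orthant, outside a compact set
independent of $\delta$, with an affine function. Subtract that
function to obtain $\psi$.

On $\{\varrho\ge1/4\}$ the Hessian of $\psi$ is $O(\kappa)$ if $m=1$
and $O(\delta^{-1})$ if $m\ge2$. Consequently,
\begin{equation}\label{eq:G}
 \begin{aligned}
 &G=\Hess f(\varrho)&&\text{on }\{\varrho\le1/2\},\\
 &G_0\le G\le o(\delta^{-m})\,G_0&&\text{on }\{\varrho\ge1/4\}.
 \end{aligned}
\end{equation}
Let $\chi$ be the Lipschitz function equal to $1$ on $K$, to
$\frac{\delta}{m\ell}\int_\varrho^{\delta+\delta^2}f''$ on $K'$, and
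to $0$ elsewhere.

\subsection{The scalar equation}
Away from the axis $\{z'=0\}$, put
\[
 \Gamma=\frac{z'z'^*}{|z'|^2}-\frac12\Id,\qquad B=\partial\Gamma.
\]
Then $\Gamma B=-B\Gamma=-\frac12B$ and
$i\partial\dbar\Gamma=-2\Gamma\omega_{FS}$. For a complex function
$u=u(\mu)$ and $g=e^{u\Gamma}$, we find
\[
 g^{-1}\partial g=\Gamma\,\partial u+(e^u-1)B.
\]
By \eqref{eq:metric}, $\dd u$ is orthogonal to forms pulled back from
$\PP^1$, and $\Lambda\omega_{FS}=\mu_1^{-1}$. Thus $\fF(g)=0$ becomes
\begin{equation}\label{eq:vortex}
 \cL u=2(e^u-1),\qquad \cL:=\mu_1\Delta.
\end{equation}
On functions of $\mu$ we have
$\cL=\sum\partial_{\mu_j}(\mu_1H_{jk}\partial_{\mu_k})$.

For large $\ell$, the implicit function theorem gives a number $u_0$
with
\begin{equation}\label{eq:u0}
 u_0+2\ell(e^{u_0}-1)=0,\qquad
 u_0=2\pi i-\frac{\pi i}{\ell}+O(\ell^{-2}).
\end{equation}
We take $\ell$ so large that
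\begin{equation}\label{eq:strip}
 \im u_0>0,\qquad |\re u_0|+\im u_0<2\pi.
\end{equation}

\begin{lemma}\label{lem:scalar}
For large $\ell$ and small $\delta$, equation \eqref{eq:vortex} has a
smooth solution $u(\mu)$ on $\{z'\ne0\}$ with $u=u_0\chi+o(1)$
uniformly.
\end{lemma}

\begin{proof}
The function $\Psi=2\log(1+|z|^2)-s_1$ is an exhaustion of
$\{z'\ne0\}$, and $\cL\Psi$ is bounded. Adding small multiples of
$\Psi$ shows that $c-\cL$ obeys the comparison principle for bounded
functions whenever $c>0$. Solving Dirichlet problems on an exhaustion
then defines a positive operator $\cG=(2-\cL)^{-1}$ on $L^\infty$, of
norm at most $1/2$. It preserves functions of $\mu$.

Let $q$ be the indicator function of $K$ or of $K'$. Fix a cutoff
$\vartheta$ equal to $1$ on $[0,1/4]$ and supported in $[0,1/2)$, and
put
\[
 J(\varrho)=\varrho^{1-m}\int_0^\varrho q(t)t^{m-1}\dd t,\qquad
 b(\varrho)=\int_\varrho^\infty\vartheta Jf''\,\dd t.
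\]
We have $J=O(\delta)$. The radial eigenvalue of $H$ is $1/f''$, so
\[
 -\cL b=\mu_1(q+\vartheta'J)+\vartheta J\,\partial_{\mu_1}\varrho
 =q+O(\delta).
\]
The part of the integral defining $b$ outside the wall is
$O(\kappa\delta)=o(1)$. If $q=1_{K'}$, then $J=O(\delta^2)$ and
$b=o(1)$. If $q=1_K$, then $J=\delta/m+O(\delta^2)$ on the wall and
$b=\ell\chi+o(1)$. Applying $\cG$ to $(2-\cL)b$ in these two cases
gives, in turn,
\begin{equation}\label{eq:resolvent}
 \cG1_{K'}=o(1),\qquad \cG1_K=\frac{\ell}{1+2\ell}\chi+o(1).
\end{equation}

Equation \eqref{eq:vortex} reads $u=\cG\mathsf N(u)$ with
$\mathsf N(u)=2(1+u-e^u)$. By \eqref{eq:u0},
$\mathsf N(u_0)=u_0(1+2\ell)/\ell$, so
$\cG\mathsf N(u_0\chi)=u_0\chi+o(1)$. If $\ell$ is large and
$\|u-u_0\chi\|_\infty\le1/10$, then $|\mathsf N'(u)|\le1/2$ outside
the wall. By \eqref{eq:resolvent}, $\cG\mathsf N$ has Lipschitz
constant at most $1/4+o(1)$ on this ball. Its fixed point is the
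required solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}\textup{(i)}]
Fix a small $\delta$, on which constants may now depend, and put
$\Xi=u\Gamma$. Outside $K\cup K'$ the function $u$ is small, so
$\cL|u|\ge\frac32|u|$ wherever $u\ne0$. From
$H=(\Id+\diag(\mu)\Hess\psi)^{-1}\diag(\mu)$ we obtain
\[
 \cL\mu_1^{3/4}=\bigl(\tfrac{21}{16}+O(\mu_1)\bigr)\mu_1^{3/4}.
\]
In the Euclidean region near infinity, $\mu_1^{3/4}|z|^{-2n-1}$ is an
eigenfunction of $\cL$ with eigenvalue $21/16<3/2$. Comparison, first
near the axis and then near infinity, gives
\[
 |u|\le C|z'|^{3/2}(1+|z|)^{-2n-1}.
\]
Interior estimates on balls of radius comparable to $|z'|$ give
$|\dd\Xi|\le C|z'|^{1/2}(1+|z|)^{-2n-1}$. Thus $g_*=e^\Xi$ is $C^1$
across the axis. The equation $\fF(g_*)=0$ expresses $\Delta g_*$ as
a quadratic form in $\dd g_*$. It holds weakly across the axis, which
has real codimension four. Hence $g_*$ and $\Xi$ are smooth.

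At infinity, $g_*-\Id=O(|z|^{-2n+1/2})$ and
$\Delta g_*=O(|z|^{-4n-1})$. Expansion of the Newtonian potential
gives
\[
 \Xi=\Xi_2|z|^{-2n-2}+O(|z|^{-2n-1})
\]
for a homogeneous harmonic quadratic polynomial $\Xi_2$. Derivative
bounds follow from scaled Schauder estimates. Since $\Xi_2$ is a
$U(2)\times(S^1)^{n-2}$-invariant function times $\Gamma$, its upper
right entry is a multiple of $z_1\bar z_2$. Hence
$\Xi_2=\zeta|z'|^2\Gamma=\zeta\sum(z^*\tau_lz)\tau_l$. The bound on
second derivatives also gives $|u|\le C\mu_1|z|^{-2n-2}$ near
infinity.

It remains to prove $\zeta\ne0$. The function $y=\im u$ satisfies
$y>-\pi$ and $\cL y=2e^{\re u}\sin y$, and tends to zero at the axis
and at infinity. It has no negative minimum and is positive on $K$.
The strong maximum principle gives $y>0$ off the axis. Near infinity,
\[
 \Delta(y\Gamma)=2\mu_1^{-1}(e^{\re u}\sin y-y)\Gamma
 =O(|z|^{-2n-2})\,y\Gamma.
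\]
Pair this equation with the spherical harmonic $|z'|^2\Gamma$. The
positive function $M(t)=\int_{|z|=1}y(tz)|z'|^2$ then satisfies
\[
 M''+\frac{2n-1}{t}M'-\frac{4n}{t^2}M=O(t^{-2n-2})M.
\]
This linear equation has a basis of solutions asymptotic to $t^2$ and
$t^{-2n}$. Thus $M$ is not $o(t^{-2n})$, and $\im\zeta\ne0$.
\end{proof}

\subsection{The linearized kernel}
Under $SL_2$, the space $\fsl_r$ is a sum of trivial, standard and
adjoint representations. Let $V$ be the standard or adjoint
representation, with an $SU(2)$-invariant Hermitian product. We also
write $\Gamma$ for the action of $\Gamma$ on $V$. It is Hermitian,
with eigenvalues $\pm\frac12$ or $0,\pm1$. Put
$\beta(x)=x/(1-e^{-x})$. On $V$-valued functions on
$(\PP^1,\omega_{FS})$, define
\[
 \mathcal P=\dbar^*e^{u_0\Gamma}\dbar+\ell^{-1}\beta(u_0\Gamma).
\]
Integrals over $\PP^1$ use the invariant probability measure.

\begin{lemma}\label{lem:sphere}
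For large $\ell$, we have $\dim\ker\mathcal P\le\dim V$, and
$\int_{\PP^1}\beta(u_0\Gamma)$ is invertible.
\end{lemma}

\begin{proof}
We let $\ell\to\infty$ and use upper semicontinuity of the dimension
of the kernel. In the standard representation,
$\mathcal P\to-\dbar^*\dbar$, whose kernel is $V$. For the adjoint
representation, \eqref{eq:u0} gives
\[
 \beta(u_0)=-2\ell e^{u_0},\qquad \beta(-u_0)=-2\ell,\qquad\beta(0)=1,
\]
so $\mathcal P\to\dbar^*\dbar-2\Gamma^2$. Here $\Gamma^2$ is a
pointwise orthogonal projection. Suppose that $\dbar^*\dbar v=2v'$
with $v'=\Gamma^2v$. Then $v'$ has mean zero. The first positive
eigenvalue of $\dbar^*\dbar$ is $2$, so
\[
 \|v'\|^2=\langle v,v'\rangle
 =2\langle(\dbar^*\dbar)^{-1}v',v'\rangle\le\|v'\|^2.
\]
Equality forces $v'$ into the first eigenspace. Thus $v-v'$ is a
constant commuting with every value of $\Gamma$, and it vanishes. The
first eigenfunctions are the linear functions on $\PP^1=S^2$. Hence
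$v$ is a complex linear vector field tangent to $S^2$. These fields
form a space of dimension three.

By Schur's lemma, $\int\beta(u_0\Gamma)$ is the mean of the
eigenvalues of $\beta(u_0\Gamma)$. This mean is
$\frac{u_0}4\coth\frac{u_0}4$ or $\frac13(1-2\ell(1+e^{u_0}))$.
Neither vanishes for large $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}\textup{(ii)}]
Fix a large $\ell$. A decaying solution in a trivial summand is
harmonic, hence zero. For $V$ as above, the map
$A\mapsto\xi_A(g_*)$ is injective on $V$ by part~(i). It suffices to
show that, for small $\delta$, the space of $V$-valued solutions with
$v=O(|z|^{-1})$ has dimension at most $\dim V$.

Let $\dd\mathsf m$ be the volume form, scaled so that $K$ has volume
one, and let $\|\cdot\|$ be its $L^2$ norm. By part~(i), a solution
satisfies $\Delta v=O(|z|^{-2n-3})$. Thus $v=O(|z|^{2-2n})$, with the
corresponding gradient bound. By \eqref{eq:linearization} and Stokes'
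theorem,
\begin{equation}\label{eq:weak}
 \int\langle e^{u\Gamma}\dbar v,\dbar\varphi\rangle\,\dd\mathsf m=0,
 \qquad \|\dbar\varphi\|^2=\int e(\varphi)\,\dd\mathsf m
\end{equation}
for all Lipschitz $\varphi$ with this decay. Suppose that the
dimension bound fails along a sequence $\delta\to0$. By
Lemma~\ref{lem:sphere}, there are solutions with
\begin{equation}\label{eq:normalization}
 \|\dbar v\|=1,\qquad
 \int_K\langle v,\xi\rangle\,\dd\mathsf m=0
 \quad\text{for all }\xi\in\ker\mathcal P.
\end{equation}
When $\|\dbar\varphi\|$ is bounded, replacing $u$ by $u_0\chi$ in
\eqref{eq:weak} causes an error $o(1)$.

We first pass to a limit. Let $\dd\mathsf y$ be the standard
probability measure on $S^{m-1}\times Y$. Traces on level sets of
$\varrho$ are measured in $L^2(\dd\mathsf y)$. By \eqref{eq:density}
and \eqref{eq:G}, the Euclidean energy of $v$ on
$\{\varrho\ge1/4\}$, in the coordinates $w$, tends to zero. If
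$m\ge2$, this is a fixed connected exterior domain, so the trace on
$\{\varrho=1/4\}$ tends to zero. If $m=1$, there is an additional
bounded component, where the trace is a constant plus $o(1)$. By
Cauchy--Schwarz along rays, the squared distance between the traces
at $\varrho=1/4$ and $\varrho=\delta+\delta^2$ is at most
\[
 C\kappa\delta^m\int_\delta^1\varrho^{1-m}\dd\varrho
 \le C\kappa\delta=o(1).
\]
On the wall, use $\chi\in[0,1]$ as radial coordinate. Then
\begin{equation}\label{eq:wall}
 \begin{gathered}
 |\dbar\chi|^2\dd\mathsf m=(1+o(1))\,\ell^{-1}\dd\chi\,\dd\mathsf y,\\
 e(v)\ge|\partial_\chi v|^2|\dbar\chi|^2,\qquad
 \mathsf m(K')=O(\delta).
 \end{gathered}
\end{equation}
In particular, the difference of the traces on the two sides of the
wall is bounded. On the core, rescale $\mu$ to the unit ball
$\mathbb B$. The coefficients of the $\mathbb B$-derivatives and the
$\theta$-derivatives in \eqref{eq:density} become
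$\kappa^{-1}\delta^{-2}$ and $\kappa/4$, and both tend to infinity.

Hence $v$ is bounded in $H^1(\mathbb B\times Y)$. Along a subsequence
it converges weakly to a function $v_0\in H^1(\PP^1,V)$. The
convergence is strong in $L^2$, as is that of the traces. The outer
trace on the wall tends to $0$, except on the additional component
for $m=1$, where it tends to a constant $c$. Put $c=0$ if $m\ge2$.
By \eqref{eq:wall}, $\int\sup_\chi|v|^2\dd\mathsf y$ is bounded, so
$\int_{K'}|v|^2\dd\mathsf m=O(\delta)$.

We next show that $v_0=c=0$. For smooth $\varphi_0:\PP^1\to V$, use
the test function
\[
 \varphi=\int_0^\chi e^{-\bar u_0t\Gamma}\,
          \beta(\bar u_0\Gamma)\varphi_0\,\dd t.
\]
It equals $\varphi_0$ on the core and vanishes beyond the wall. On
the wall, $\dbar\varphi=\partial_\chi\varphi\,\dbar\chi+O(1)$, and
the bounded term contributes $o(1)$ to \eqref{eq:weak}. The
contraction of $\dbar v$ with $\dbar\chi$ is
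\[
 |\dbar\chi|^2\partial_\chi v
 +\frac i2\sum_j\partial_{\mu_j}\chi\,\partial_{\theta_j}v.
\]
It is paired with the torus-invariant function
$\beta(\bar u_0\Gamma)\varphi_0$, so the $\theta$-derivatives
integrate to zero. Using \eqref{eq:wall}, we obtain in the limit
\[
 \int_{\PP^1}\Bigl(
 \langle e^{u_0\Gamma}\dbar v_0,\dbar\varphi_0\rangle
 +\ell^{-1}\langle\beta(u_0\Gamma)(v_0-\tfrac c2),\varphi_0\rangle
 \Bigr)=0.
\]
Thus $v_0-c/2\in\ker\mathcal P$, and constant $\varphi_0$ gives
$\int\beta(u_0\Gamma)(v_0-c/2)=0$. If $m=1$ and $\varphi_0$ is
constant, we may also test with the function equal to $\varphi_0$ on
$\{\mu\le1-\delta-\delta^2\}$, to $\varphi_0-\varphi$ on the adjacent
component of the wall, and to zero elsewhere. This gives
$\int\beta(u_0\Gamma)(v_0-c)=0$. Lemma~\ref{lem:sphere} now implies
$c=0$, and \eqref{eq:normalization} implies $v_0=0$.

Finally we show that no energy remains. We know that
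$\|\chi v\|\to0$ and that both traces on the wall tend to zero. Put
\[
 \begin{gathered}
 \tilde v=e^{u_0\chi\Gamma/2}v,\qquad
 \varphi=e^{-\bar u_0\chi\Gamma/2}\tilde v,\\
 \mathsf a=\dbar\tilde v-\tfrac12(\re u_0)\Gamma\tilde v\,\dbar\chi,
 \qquad
 \mathsf b=\tfrac i2(\im u_0)\Gamma\tilde v\,\dbar\chi.
 \end{gathered}
\]
Both $\mathsf a$ and $\mathsf b$ are bounded in $L^2$. Up to terms
$O(\chi|v|)$, we have
$e^{u_0\chi\Gamma/2}\dbar v=\mathsf a-\mathsf b$ and
$e^{\bar u_0\chi\Gamma/2}\dbar\varphi=\mathsf a+\mathsf b$. The real
part of \eqref{eq:weak} gives $\|\mathsf a\|^2=\|\mathsf b\|^2+o(1)$.
On the other hand, \eqref{eq:wall} and Wirtinger's inequality on
$[0,1]$ bound $\int e(\tilde v)\,\dd\mathsf m$ from below. Since
$\Gamma$ has norm at most one, these two facts give
\[
 \pi\|\tilde v\,\dbar\chi\|-o(1)\le\|\dbar\tilde v\|
 \le\tfrac12\bigl(|\re u_0|+\im u_0\bigr)\|\tilde v\,\dbar\chi\|+o(1).
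\]
By \eqref{eq:strip}, both $\|\tilde v\,\dbar\chi\|$ and
$\|\dbar\tilde v\|$ tend to zero. Hence $\|\dbar v\|\to0$,
contradicting \eqref{eq:normalization}.
\end{proof}

From now on $\ell$ and $\delta$ are fixed.

\section{The interaction form}\label{sec:interaction}

We return to the data of Theorem~\ref{thm:main}. In suitable
coordinates about a point of $U$, the form $\omega_0$ has a potential
$|z|^2+O(|z|^3)$. After cutting off the remainder at a small scale
and shrinking $U$, we may assume that $U$ is a coordinate ball on
which $\omega_0$ is Euclidean. Trivialize $E|_U$ by a parallel
unitary frame. The global parallel sections of $\End_0E$ form a Lie
subalgebra $\fa\subset\fsl_r$ closed under adjoints.

Choose distinct points $x_1,\dots,x_N\in U$, and put
$U^\circ=U\setminus\{x_1,\dots,x_N\}$. A K\"ahler form is
\emph{admissible} if it equals $\omega_0+i\partial\dbar\phi$ with
$\phi\in C_c^\infty(U^\circ,\RR)$.

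Let $\omega$ be admissible and Euclidean near $y\in U$. For
$A\in\fsl_r$, the distribution $A\,\partial_a\delta_y$ annihilates
$\fa$. Hence there is a harmonic section $h^{y,a,A}$ of $\End_0E$ on
$X\setminus\{y\}$ that differs from $k_a(z-y)A$ by a smooth section
near $y$. We normalize it by making the value of this smooth part at
$y$ orthogonal to $\fa$. For $Q=(Q_{jl})\in(\fsl_r^3)^N$, put
\[
 h_Q=\sum_{j,l}h^{x_j,\tau_l,Q_{jl}},\qquad
 \eta_Q=i\partial\dbar h_Q.
\]
The form $\eta_Q$ is closed and primitive away from the $x_j$. Let
$h_{Q,j}=h_Q-\sum_lk_{\tau_l}(z-x_j)Q_{jl}$ be the smooth part at
$x_j$. The \emph{interaction form} is
\begin{equation}\label{eq:W}
 W_\omega(Q,Q')=\sum_{j,l}
 \tr\bigl(Q'_{jl}\,\partial_{\tau_l}h_{Q,j}(x_j)\bigr).
\end{equation}

Below, $c$ denotes nonzero dimensional constants, and
$\dd^c=i(\dbar-\partial)$. Suppose that $h=k_aA+h_0$ and
$h'=k_{a'}A'+h_0'$, with $h_0,h_0'$ harmonic near $0\in\CC^n$.
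Green's formula on a small sphere gives
\begin{equation}\label{eq:green}
 \oint\tr(h\,\dd^ch'-h'\dd^ch)\wedge\omega^{n-1}
 =c\tr\bigl(A'\partial_{a'}h_0(0)-A\,\partial_ah_0'(0)\bigr).
\end{equation}
The pairing of the two singular terms vanishes by homogeneity.
Summing over the $x_j$ shows that $W_\omega$ is symmetric.

Let $\mathfrak h\subset\fsl_r$ be the real space of Hermitian
matrices, and let $\mathcal A\subset\End_\RR\mathfrak h$ be the
commutant of the holonomy. This algebra is closed under transposition
and acts entrywise on the Euclidean space
$\mathcal V=(\mathfrak h^3)^N$. Let $\mathcal S$ be the space of
symmetric operators on $\mathcal V$ commuting with $\mathcal A$. We
identify them with bilinear forms. Elements of $\mathcal A$ extend to
parallel endomorphisms of $\End_0E$, so $W_\omega\in\mathcal S$.

\begin{lemma}\label{lem:open}
The forms $W_\omega$, for admissible $\omega$, fill a subset of
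$\mathcal S$ with nonempty interior.
\end{lemma}

\begin{proof}
Consider a variation $\dot\omega=i\partial\dbar\phi$ with
$\phi\in C_c^\infty(U^\circ,\RR)$. Then $\dot h_Q$ is smooth on $X$,
and
\[
 i\partial\dbar\dot h_Q\wedge\omega^{n-1}
 =-(n-1)\,i\partial\dbar\phi\wedge\eta_Q\wedge\omega^{n-2}.
\]
Suppose that $\omega$ is Euclidean near
$y\in U\setminus\operatorname{supp}\phi$. Pair the equation with
$h^{y,a,A}$ and integrate by parts. Since the forms involved are
closed and primitive,
\begin{equation}\label{eq:reciprocity}
 \tr\bigl(A\,\partial_a\dot h_Q(y)\bigr)
 =c\int_X\phi\,
 \langle i\partial\dbar h^{y,a,A},\eta_Q\rangle\,\omega^n.
\end{equation}
In this proof the brackets are complex bilinear and include the
trace. Taking $y=x_j$ gives
\begin{equation}\label{eq:variation}
 \dot W(Q,Q')=c\int_X\phi\,\langle\eta_Q,\eta_{Q'}\rangle\,\omega^n.
\end{equation}

Choose an admissible $\omega^\circ$ at which $\phi\mapsto\dot W$ has
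the largest possible rank. Choose a finite-dimensional space
$\mathscr P$ of potentials mapped isomorphically onto its image. If
the image is $\mathcal S$, the inverse function theorem proves the
lemma. Otherwise take a nonzero $\nu^\circ\in\mathcal S$ orthogonal
to it. We shall derive a contradiction.

Call an admissible $\omega$ \emph{regular} if the derivative at
$\omega$ is injective on $\mathscr P$. This condition is open. By
maximality of the rank, the image of $\mathscr P$ is then the whole
image. Let $\nu=\nu(\omega)$ be the projection of $\nu^\circ$ onto
its orthogonal complement. Write $\nu^{\alpha\beta}$ for the matrix
of $\nu$ in an orthonormal basis $(e_\alpha)$ of $\mathcal V$, and
abbreviate $h_\alpha=h_{e_\alpha}$ and $\eta_\alpha=\eta_{e_\alpha}$.
Greek indices are summed. By \eqref{eq:variation},
\begin{equation}\label{eq:relation}
 \nu^{\alpha\beta}\langle\eta_\alpha,\eta_\beta\rangle=0
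 \quad\text{on }U^\circ\text{, for every regular }\omega.
\end{equation}
Moreover, $\dot\nu$ is the integral of $\phi$ against a smooth
density on $U^\circ$. Indeed, it depends linearly on the second
derivatives of $W$ in the directions $(\phi_0,\phi)$, with
$\phi_0\in\mathscr P$. These are obtained by differentiating the
integrand of \eqref{eq:variation} in the direction $\phi_0$.

Fix $y\in U^\circ$, and let $\mathscr R_y$ be the set of regular
forms that are Euclidean near $y$. For $\omega\in\mathscr R_y$,
define
\[
 \mathsf H_a(z)=\nu^{\alpha\beta}
 \tr\bigl(\partial_ah_\alpha(y)\,h_\beta(y+z)\bigr).
\]
This function is harmonic near $0$. Let $\mathsf H_a^{p,q}$ be its
Taylor component of bidegree $(p,q)$. We claim that, for any finite
family of trace-free matrices $a_s$, the identity
\begin{equation}\label{eq:hypothesis}
 \sum_s\partial_{a_s}\mathsf H_{a_s}(0)=0
 \quad\text{for all }\omega\in\mathscr R_y
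\end{equation}
implies, for all $\omega\in\mathscr R_y$ and $p,q\ge1$, that
\begin{equation}\label{eq:divisible}
 |z|^2\ \text{ divides }\ \sum_s(z^*a_sz)\,\mathsf H_{a_s}^{p,q}.
\end{equation}
To see this, differentiate \eqref{eq:hypothesis} in an arbitrary
direction $\phi\in C_c^\infty(U^\circ\setminus\{y\})$ and apply
\eqref{eq:reciprocity}. The term containing $\dot\nu$ and the smooth
parts of the sections $h^{y,a_s,A}$ give densities that are smooth at
$y$. Therefore the remaining density,
\[
 \sum_s\langle i\partial\dbar k_{a_s},
               i\partial\dbar\mathsf H_{a_s}\rangle,
\]
extends smoothly across $z=0$. Now
\[
 |z|^{2n+6}\partial_{z_j}\partial_{\bar z_k}k_a
 \equiv(n+1)(n+2)(z^*az)\bar z_jz_k\pmod{|z|^2}.
\]
Multiply the density by $|z|^{2n+6}$ and take its Taylor series
modulo $|z|^2$. The operator
$\sum z_k\bar z_j\partial_{z_k}\partial_{\bar z_j}$ acts by $pq$ in
bidegree $(p,q)$, so we obtain \eqref{eq:divisible}.

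We apply the claim twice. First let $(a_s)$ be an orthonormal basis
of the trace-free Hermitian matrices. Then \eqref{eq:hypothesis} is
\eqref{eq:relation} at $y$. In \eqref{eq:divisible}, take $p=q=1$
and replace $\bar z$ by an independent vector $t$ with $t^Tz=0$. For
$a=zt^T$ we have $\sum_s(t^Ta_sz)a_s=a$, and the result is
$\partial_a\mathsf H_a(0)=0$. Thus \eqref{eq:hypothesis} holds for
the one-element family $\{a\}$, for every trace-free $a$ of rank one.

The second application shows that $|z|^2$ divides
$(z^*az)\mathsf H_a^{p,q}$. Since $n\ge2$, the polynomial $|z|^2$ is
irreducible, and it does not divide $z^*az$. It therefore divides the
harmonic polynomial $\mathsf H_a^{p,q}$, which must vanish. The
rank-one trace-free matrices span $\fsl_n$. Hence, for every
$a\in\fsl_n$,
\begin{equation}\label{eq:two-point}
 \nu^{\alpha\beta}\tr\bigl(\partial_ah_\alpha(y)\,\eta_\beta\bigr)=0
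 \quad\text{near }y.
\end{equation}

Take $\omega=\omega^\circ$, and extend the parallel frame from one
lift of $U$ to the universal cover. The left side of
\eqref{eq:two-point} becomes a closed primitive $(1,1)$-form on the
complement of a discrete set. It is harmonic, so it vanishes
identically by unique continuation \cite{AKS}. The forms
$\partial\dbar k_{\tau_l}$ are linearly independent and homogeneous
of negative degree. We may therefore read off the pole at any lift of
$x_{j'}$. Since $y$ may range over a punctured neighbourhood of
$x_j$, we may then read off the pole in $y$ as well. This gives
\[
 (\nu^\circ)^{\alpha\beta}
 \tr\bigl((e_\alpha)_{jl}\,\gamma((e_\beta)_{j'l'})\bigr)=0
\]
for all indices and every holonomy transformation $\gamma$ of
$\mathfrak h$. Thus each block of $\nu^\circ$ in
$\End_\RR\mathfrak h$ is orthogonal to the linear span of the
holonomy. Each block commutes with $\mathcal A$, so it also lies in
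that span by the double commutant theorem. Hence $\nu^\circ=0$, a
contradiction.
\end{proof}

Let $\mathscr O\subset\fsl_r^3$ be the $SL_r(\CC)$-conjugacy class of
$(\tau_1,\tau_2,\tau_3)$. Each $W\in\mathcal S\otimes\CC$ defines a
holomorphic function $W(Q,Q)$ on $\mathscr O^N$. It is invariant
under simultaneous conjugation by $\exp\fa$, because $\ad A$ is a
skew element of $\mathcal A$ for skew-Hermitian $A\in\fa$. Call a
critical point $Q$ \emph{good} if its entries span $\fsl_r$ and the
kernel of the Hessian at $Q$ is exactly $[\fa,Q]$.

\begin{proposition}\label{prop:critical}
For suitable $N$, there is an admissible $\omega$ such that
$W_\omega$ has a good critical point.
\end{proposition}

\begin{proof}
Suppose first that $S\in\End\fsl_r$ satisfies $SQ\in T_Q\mathscr O$
for every unitary conjugate $Q$ of $(\tau_l)$. We show that $S$ is an
inner derivation. By Zariski density the condition holds on all of
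$\mathscr O$. Since $\tau_1+i\tau_2$ is nilpotent of rank one, $S$ is
tangent to the cone of rank-one nilpotent matrices. The
projectivization of this cone is the variety of incident points and
hyperplanes in $\PP^{r-1}$, whose holomorphic vector fields all come
from $\fsl_r$. Thus, for some $A$, every rank-one nilpotent is an
eigenvector of $S-\ad A$. These matrices form a connected spanning
set, so $S-\ad A$ is scalar. The scalar vanishes because $\tr(Q_1^2)$
is a nonzero constant on $\mathscr O$.

The conditions $SQ\in T_Q\mathscr O$ are linear in $S$, so finitely
many of them imply all the others. We can therefore choose $N$ and an
$N$-tuple $Q^\circ$ of unitary conjugates, with entries spanning
$\fsl_r$, such that $SQ^\circ\in T_{Q^\circ}\mathscr O^N$ forces
$S=\ad A$. If also $S\in\mathcal A$, then $A\in\fa$.

Let $W_0\in\mathcal S$ be the orthogonal projection of $\mathcal V$
onto $(\mathcal AQ^\circ)^\perp$. Since $W_0Q^\circ=0$, the point
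$Q^\circ$ is critical, and the Hessian is the restriction of $2W_0$.
The tangent space is the complexification of its intersection with
$\mathcal V$, on which $W_0$ is semidefinite. By the preceding
paragraph the kernel is $[\fa,Q^\circ]$. So $Q^\circ$ is good for
$W_0$.

The implicit function theorem, applied on a slice transverse to
$[\fa,Q^\circ]$, gives a good critical point for every $W$ near $W_0$
in $\mathcal S\otimes\CC$. The set of $W$ having a good critical
point is constructible by Chevalley's theorem. It therefore contains
a nonempty Zariski open set. Such a set meets every nonempty open
subset of $\mathcal S$, and Lemma~\ref{lem:open} completes the proof.
\end{proof}

\section{The gluing construction}\label{sec:gluing}

Fix an admissible $\omega$ with a good critical point $Q^0$. Choose
disjoint small balls $B_j$ about the $x_j$, near whose closures
$\omega$ is Euclidean. For small $\eps>0$, the form
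\[
 \omega_\eps=\omega+i\partial\dbar\sum_j
 \eps^2\phi_*\bigl((z-x_j)/\eps\bigr)
\]
is K\"ahler. Throughout this section, $\omega'$ is any K\"ahler form
with
\begin{equation}\label{eq:nearby}
 \|\omega'-\omega_\eps\|_{C^1(X,\omega)}\le\eps^{2n+1}.
\end{equation}
We normalize the equation for $\omega'$ by
$\fF(g)\,\omega_\eps^n=-inF_g\wedge(\omega')^{n-1}$, and write $L_g$
for its linearization. Orthogonality refers to the pairing
$\int\tr(vv')\,\omega_\eps^n$. By Stokes' theorem, $\fF(g)$ and
$L_gv$ are always orthogonal to $\fa$.

Put $\mathsf d=\eps+\operatorname{dist}(\cdot,\{x_1,\dots,x_N\})$.
About each $x$, take a ball of fixed small radius for the metric
$\mathsf d(x)^{-2}\omega_\eps$. Let $\|v\|_{\mathcal X}$ be the
supremum over $x$ of the $C^{2,1/2}$ norm of $\mathsf d(x)v$ on this
ball. Define $\|f\|_{\mathcal Y}$ similarly, using the $C^{0,1/2}$
norm of $\mathsf d(x)^3f$. All constants below are uniform in $\eps$,
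in $\omega'$, and in $Q\in\mathscr O^N$ near $Q^0$.

Let $\Xi_j$ be obtained from $\Xi$ by replacing $\tau_l$ with
$Q_{jl}$, so that $e^{\Xi_j}$ is a constant conjugate of $g_*$. Take
fixed cutoffs $\vartheta_j$ supported in $B_j$ and equal to one near
$x_j$. Put
\[
 \begin{aligned}
 \hat h&=h_Q-\sum_{j,l}\vartheta_jk_{\tau_l}(z-x_j)Q_{jl},\\
 \hat g&=\exp\Bigl(\sum_j\vartheta_j\,
   \Xi_j\bigl((z-x_j)/\eps\bigr)\Bigr)\exp(\zeta\eps^{2n}\hat h).
 \end{aligned}
\]
The section $\hat h$ is smooth on $X$. Where $\vartheta_j=1$, it is
Euclidean harmonic, and the first factor of $\hat g$ is an exact
solution for $\omega_\eps$. On the scaled balls, the linearization at
that factor differs from the Euclidean Laplacian by
$O((\eps/\mathsf d)^{2n})$. The weighted error there is thus
$O(\mathsf d\,\eps^{2n}(\eps/\mathsf d)^{2n}+\eps^{4n})$. Away from
the $x_j$, Proposition~\ref{prop:model}(i) gives
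$\hat g=\Id+\zeta\eps^{2n}h_Q+O(\eps^{2n+1})$. Together with
\eqref{eq:nearby}, this yields
\begin{equation}\label{eq:error}
 \|\fF(\hat g)\|_{\mathcal Y}\le C\eps^{2n+1}.
\end{equation}

Let $g_j$ be the model $e^{\Xi_j}$ for $Q=Q^0$, and put
$\mathcal N_j=\{\xi_A(g_j):A\in\fsl_r\}$. By
Proposition~\ref{prop:model}(i), the map
$[A,Q_j^0]\mapsto\xi_A(g_j)$ identifies $T_{Q_j^0}\mathscr O$ with
$\mathcal N_j$. This space contains no nonzero constant. We may
therefore choose a space
$\mathcal R_j\subset C_c^\infty(\CC^n,\fsl_r)$, consisting of maps
with $\omega_*^n$-integral zero, that is perfectly paired with
$\mathcal N_j$ by $\int\tr(vv')\,\omega_*^n$. For
$\sigma\in\mathcal R=\bigoplus\mathcal R_j$, put
$\sigma_\eps=\sum_j\eps^{-3}\sigma_j((z-x_j)/\eps)$. Each
$\sigma_\eps$ is orthogonal to $\fa$. Let $\mathcal X_0$ consist of
the $C^{2,1/2}$ sections of $\End_0E$ orthogonal to $\fa$ and to all
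$\sigma_\eps$. Let $\mathcal Y_0$ consist of the $C^{0,1/2}$ sections
orthogonal to $\fa$.

\begin{lemma}\label{lem:inverse}
For small $\eps$ and $Q$ near $Q^0$, the map
\[
 \mathcal X_0\oplus\mathcal R\longrightarrow\mathcal Y_0,\qquad
 (v,\sigma)\longmapsto L_{\hat g}v-\sigma_\eps,
\]
is an isomorphism with uniformly bounded inverse.
\end{lemma}

\begin{proof}
The operator $L_{\hat g}$ has index zero. Counting the constraints
shows that the displayed map has nonnegative index. It suffices to
bound it from below. If no bound exists, there is a sequence with
$\eps\to0$, $Q\to Q^0$, $\|v\|_{\mathcal X}+|\sigma|=1$ and
$\|L_{\hat g}v-\sigma_\eps\|_{\mathcal Y}\to0$. We pass to
subsequences freely.

The maps $\eps v(x_j+\eps z)$ converge locally to
$v_j=O(|z|^{-1})$, with $L_{g_j}v_j=\sigma_j^\infty$, where
$\sigma^\infty=\lim\sigma$. Pairing with $\mathcal N_j$ and using the
symmetry of $L_{g_j}$ gives $\sigma_j^\infty=0$. There is no boundary
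term, since elements of $\mathcal N_j$ are $O(|z|^{-2n})$. By
Proposition~\ref{prop:model}(ii), $v_j\in\mathcal N_j$. It is
orthogonal to $\mathcal R_j$, so $v_j=0$.

Away from the $x_j$, the sections $v$ converge to a harmonic section
bounded by a multiple of the inverse distance to these points. Since
$1<2n-2$, the singularities are removable. The limit is parallel and
orthogonal to $\fa$, hence zero. At an intermediate scale
$\eps\ll t\ll1$, the maps $tv(x_j+tz)$ converge to a harmonic
function on $\CC^n\setminus\{0\}$ bounded by $C|z|^{-1}$, which also
vanishes. These three limits show that $\sup\mathsf d|v|\to0$.
Schauder estimates give $\|v\|_{\mathcal X}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\fF(\hat ge^v)=\fF(\hat g)+L_{\hat g}v+\mathcal Q(v)$. Since
$\mathsf d\ge\eps$, we have
\[
 \|\mathcal Q(v)-\mathcal Q(v')\|_{\mathcal Y}
 \le C\eps^{-1}(\|v\|_{\mathcal X}+\|v'\|_{\mathcal X})
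 \|v-v'\|_{\mathcal X}
\]
when both norms are at most $\eps$. By \eqref{eq:error},
Lemma~\ref{lem:inverse} and the contraction principle, there are $v$
and $\sigma$, continuous in $Q$, such that $g=\hat ge^v$ satisfies
\[
 \fF(g)=\sigma_\eps,\qquad
 \|v\|_{\mathcal X}+|\sigma|\le C\eps^{2n+1}.
\]
In particular, on compact subsets of $X\setminus\{x_1,\dots,x_N\}$,
\begin{equation}\label{eq:outer}
 b:=\log g=\zeta\eps^{2n}h_Q+O(\eps^{2n+1})\quad\text{in }C^2.
\end{equation}
We now choose $Q$ so that $\sigma=0$.

For $A=(A_j)\in\fsl_r^N$, put
\[
 T_Q(A)=\sum_j\int_{B_j}
 \tr\bigl(\xi_{A_j}(g)F_g\bigr)\wedge(\omega')^{n-1}.
\]
By \eqref{eq:curvature}, the $j$th integrand is exact, with primitive
\[
 -\tr\bigl(A_j(\dbar g\,g^{-1}+g^{-1}\partial g)\bigr)
 \wedge(\omega')^{n-1}.
\]
If all $A_j$ equal the same element of $\fa$, this primitive is
global, and $F_g\wedge(\omega')^{n-1}$ vanishes outside the balls.
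Hence
\begin{equation}\label{eq:conservation}
 T_Q|_{\fa}=0.
\end{equation}
In general we evaluate $T_Q$ on the fixed spheres $\partial B_j$,
where
\[
 \dbar g\,g^{-1}+g^{-1}\partial g
 =\dd b+\tfrac12[b,\dbar b-\partial b]+O(\eps^{6n}).
\]
The term $\dd b$ integrates to zero. For the quadratic term, use
\[
 2\tr(A_j[h,\dd^ch])
 =\tr\bigl([A_j,h]\,\dd^ch-h\,\dd^c[A_j,h]\bigr)
\]
and apply \eqref{eq:green} to $h_Q$ and $[A_j,h_Q]$. The two terms on
the right of \eqref{eq:green} contribute equally, by invariance of
the trace. With \eqref{eq:W} and \eqref{eq:outer}, we obtain
\begin{equation}\label{eq:obstruction}
 T_Q(A)=c\,\zeta^2\eps^{4n}
 \bigl(W_\omega(Q,[A,Q])+O(\eps)|A|\bigr),\qquad c\ne0.
\end{equation}

Choose a subspace $\mathfrak m\subset\fsl_r^N$ such that
$A\mapsto[A,Q^0]$ maps $\mathfrak m\oplus\fa$ isomorphically onto
$T_{Q^0}\mathscr O^N$. Let $Q=e^{\ad M}Q^0$ with $M\in\mathfrak m$.
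Since $Q^0$ is good, the map
\[
 \mathfrak m\longrightarrow\mathfrak m^*,\qquad
 M\longmapsto W_\omega(Q,[\,\cdot\,,Q]),
\]
has a nondegenerate zero at the origin. By \eqref{eq:obstruction} and
Brouwer degree, $T_Q|_{\mathfrak m}=0$ for some $M$ tending to zero
with $\eps$. For this $Q$, \eqref{eq:conservation} shows that $T_Q$
vanishes on $\mathfrak m\oplus\fa$. But $T_Q(A)$ is a nonzero
multiple of
\[
 \sum_j\int_{\CC^n}
 \tr\bigl(\xi_{A_j}(g)(x_j+\eps z)\,\sigma_j(z)\bigr)\,\omega_*^n.
\]
As $\eps\to0$, this bilinear expression in $(A,\sigma)$ converges to
the perfect pairing of $\bigoplus\mathcal N_j$ with $\mathcal R$.
Hence $\sigma=0$ for small $\eps$. Elliptic regularity makes $g$
smooth, and $D_g$ is NHYM for $\omega'$. Both its holomorphic bundles
are isomorphic to $\cE$.

By \eqref{eq:outer}, on compact subsets of $U^\circ$ we have
\[
 D_g\longrightarrow\nabla,\qquad
 \eps^{-2n}F_g\longrightarrow\zeta\,\dbar\partial h_{Q^0}.
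\]
The second limit has poles at the $x_j$, so $D_g$ is not flat.
Suppose that $D_g$ had a nonzero proper parallel subbundle along a
sequence $\eps\to0$. A subsequence of these subbundles would converge
on $U^\circ$ to a constant subspace of $\CC^r$ preserved by
$\dbar\partial h_{Q^0}$. The poles show that this subspace is
preserved by every $Q^0_{jl}$. This is impossible, since these
matrices span $\fsl_r$. Thus $D_g$ is irreducible for small $\eps$.

All the arguments are uniform over \eqref{eq:nearby}. For a fixed
sufficiently small $\eps$, the form $\omega_\eps$ therefore has the
required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
If $n=1$, then \eqref{eq:NHYM} is the flatness equation. If $r=1$ and
$n\ge2$, the curvature is exact and primitive of type $(1,1)$, hence
harmonic and zero; compare \cite[\S2]{Ren}. Theorem~\ref{thm:main}
for the trivial bundle proves the rest of~(i).

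A stable bundle with vanishing real Chern classes has a flat unitary
Chern connection \cite{UY,Lubke}. A flat unitary bundle is stable,
for any K\"ahler form, exactly when its holonomy is irreducible
\cite[Lemma~2.1]{Ren}. These facts give necessity in~(ii), and
Theorem~\ref{thm:main} gives sufficiency.
\end{proof}

\section{The prescribed-metric examples}\label{sec:fixed}

The first example rests on a criterion that does not involve the
K\"ahler form. Recall that holomorphic one-forms with flat unitary
coefficients on $X$ are closed.

\begin{proposition}\label{prop:criterion}
Let $(E,\nabla)$ be an irreducible flat unitary bundle on $X$. Let
$\chi_1,\chi_2$ be holomorphic $\End_0E$-valued one-forms with
$\chi_j\wedge\chi_j=0$, and suppose that $[\chi_1,\chi_2^*]$ is not
$\nabla$-exact. For every K\"ahler form, $\nabla$ is a smooth limit
of two-sided stable non-flat NHYM connections.
\end{proposition}

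\begin{proof}
For real $t$ and a section $v$ of $\End_0E$, consider
\[
 D_{t,v}=(\dbar+t\chi_2^*)+e^{-v}\circ(\partial+t\chi_1)\circ e^v.
\]
Both summands have square zero, so the curvature has type $(1,1)$. It
is trace-free, and equals $t^2[\chi_1,\chi_2^*]$ when $v=0$. The
derivative of $-i\Lambda F$ in $v$ at $(0,0)$ is $\Delta$, which is
invertible on $\End_0E$ by irreducibility. The implicit function
theorem gives NHYM connections with $v=t^2v_2+O(t^3)$ in every
$C^k$. Their curvature is
\[
 t^2\bigl([\chi_1,\chi_2^*]+\dbar\partial v_2\bigr)+O(t^3).
\]
The coefficient of $t^2$ is nonzero, since $\dbar\partial v_2$ is
exact. Both holomorphic bundles are stable for small $t$, by openness
of stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For (i), we recall the data of \cite[\S\S1--2]{Ren}. The curve $C$ is
a connected unramified double cover, with involution $\tau$, of a
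curve of genus $b\ge2$. The surface $Z$ is the quotient of
$C\times\CC/(\ZZ+i\ZZ)$ by $(c,z)\mapsto(\tau c,-z)$. The smoothly
trivial bundle $E_Z$ is defined by a constant unitary lift that
anticommutes with $P=\diag(1,-1)$. For a suitably normalized
anti-invariant holomorphic one-form $\alpha$ on $C$, the connection
$\nabla=\dd+P(\alpha-\bar\alpha)$ descends to an irreducible flat
unitary connection on $E_Z$. It is pulled back from $C/\tau$.

The form $\chi_1=P\,\dd z$ descends and is holomorphic. By
Riemann--Roch, the holomorphic $\End_0E_Z$-valued one-forms pulled
back from $C/\tau$ form a space of dimension $3b-3$. Those commuting
with $P$ upstairs are $P$ times an anti-invariant form, and they form
a space of dimension $b-1$. Choose $\chi_2$ outside this subspace.
Both forms have square zero. Upstairs,
$[\chi_1,\chi_2^*]=\dd z\wedge[P,\chi_2^*]$ is nonzero, closed and
primitive for a product metric. It is harmonic for that metric, hence
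not exact. Proposition~\ref{prop:criterion} applies.

For (ii), let $I$ be the given complex structure. Integral isotropic
classes span $H^2(X,\RR)$, so one of them has a self-dual part that
is not a multiple of $\omega_I$. This part is a multiple of
$\omega_J$ for a parallel complex structure $J\ne\pm I$, and the
class has type $(1,1)$ for $J$. A K3 surface with a nonzero integral
$(1,1)$-class of square zero is elliptic
\cite[Chapters~11 and~17]{Huybrechts}. Pull back the matrix function
$\Gamma$ of Section~\ref{sec:model} by a nonconstant $J$-holomorphic
map $X\to\PP^1$.

Put $B=\partial_J\Gamma$, $M=i\Lambda_J\dd B$, and
$t=\langle\omega_I,\omega_J\rangle/|\omega_I|^2\in(-1,1)$. The form
$\dd B=-\dd B^*$ has type $(1,1)$ for $J$. This and the K\"ahler
identities give
\[
 \dd^*B=\dd^*B^*=M,\qquad i\Lambda_I\dd B=tM.
\]
For constant $u$ and $g=e^{u\Gamma}$, we have
$g^{-1}\dd g=(e^u-1)(B+e^{-u}B^*)$. The K\"ahler identities for $I$
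now yield
\[
 2i\Lambda_IF_g=(\dd^*+i\Lambda_I\dd)(g^{-1}\dd g)
 =(e^u-1)\bigl(1+t+e^{-u}(1-t)\bigr)M.
\]
Choose $e^u=-(1-t)/(1+t)$. Then $D_g$ is NHYM, and both its
holomorphic bundles are trivial. If it were flat,
$g^{-1}\partial_Ig$ would be a matrix of holomorphic one-forms, hence
zero. Then $g$ would be antiholomorphic and therefore constant, which
it is not.
\end{proof}

\end{document}
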